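\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Locally maximal hyperbolic sets with non-empty interior]{Locally maximal hyperbolic sets with non-empty interior: dimension three and codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a locally maximal hyperbolic set of a diffeomorphism of a closed connected $3$-manifold has empty interior unless it is the whole manifold. The same holds in every dimension when the stable or the unstable bundle is one-dimensional. This extends a theorem of Fisher for surfaces [Discrete Contin. Dyn. Syst. 15 (2006), 433--446]. The main step is to determine how a locally maximal hyperbolic set can meet the basin of a codimension one attractor that it contains. For $C^2$ diffeomorphisms of $3$-manifolds, we deduce that every proper locally maximal hyperbolic set has Hausdorff dimension less than three. No transitivity or orientability is assumed.
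\end{abstract}

\maketitle

\section{Introduction}

{\em Locally maximal hyperbolic sets} have been central to differentiable dynamics since the work of Smale \cite{S} (see \cite{AH} or \cite{KH} for the general theory). They are the hyperbolic sets in which sufficiently accurate pseudo-orbits are shadowed by orbits of the set itself. The transitive ones have been studied extensively. A general one consists of finitely many transitive parts and of wandering orbits that join them, and the wandering part is less well understood. Examples of Crovisier \cite{C} and Fisher \cite{F2} show that a hyperbolic set need not be contained in a locally maximal one.

In \cite{F1}, Fisher studied hyperbolic sets with non-empty interior. He proved that such a set is the whole manifold if it is transitive (see also \cite{ABD}, and \cite{AP} for sets of positive volume). He also constructed non-Anosov diffeomorphisms having hyperbolic sets with non-empty interior, so some hypothesis is needed. On surfaces, he proved that transitivity can be replaced by local maximality. That work left open the following question in dimension three and higher.

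\begin{ques}
Is a diffeomorphism of a closed connected manifold necessarily Anosov if it has a locally maximal hyperbolic set with non-empty interior?
\end{ques}

We show that the answer is affirmative in dimension three, and in every dimension for hyperbolic sets of codimension one. Our proof uses the linear order on one-dimensional stable manifolds. It does not apply when both bundles have dimension at least two, and we do not decide the question in that case.

In what follows, $M$ is a closed connected smooth manifold of dimension $n\ge2$ and $f\colon M\to M$ is a $C^1$ diffeomorphism.

\begin{defi}
A compact set $\Lambda\subset M$ with $f(\Lambda)=\Lambda$ is {\em hyperbolic} if there is a continuous $Df$-invariant splitting $T_\Lambda M=E^s\oplus E^u$ such that, for some Riemannian metric,
\[
\|Df|_{E^s}\|<1\quad\text{and}\quad\|Df^{-1}|_{E^u}\|<1.
\]
It is {\em locally maximal} if $\Lambda=\bigcap_{k\in\mathbb{Z}}f^k(U)$ for some neighborhood $U$ of $\Lambda$. The diffeomorphism $f$ is {\em Anosov} if $M$ is a hyperbolic set.
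\end{defi}

Our main result is the following.

\begin{thm}
Let $\Lambda$ be a locally maximal hyperbolic set for $f$. If $\Lambda$ has an interior point $x$ with
\[
\min\{\dim E^s_x,\dim E^u_x\}\le1,
\]
then $\Lambda=M$, and so $f$ is Anosov.
\end{thm}

The condition on the bundles is automatic when $n=3$.

\begin{cor}
If $\dim M=3$, then every locally maximal hyperbolic set $\Lambda\ne M$ has empty interior.
\end{cor}

The next statements need some terminology. Let $\Lambda$ be a locally maximal hyperbolic set. We write $W^s(x)$ and $W^u(x)$ for the stable and unstable manifolds in $M$ of a point $x\in\Lambda$, and for $S\subset\Lambda$ we put
\[
W^s(S)=\bigcup_{x\in S}W^s(x),\qquad W^u(S)=\bigcup_{x\in S}W^u(x).
\]
By the spectral decomposition theorem, the non-wandering set $\Omega(f|_\Lambda)$ is a disjoint union of finitely many compact sets which are permuted by $f$ and on which the return maps are topologically mixing.

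\begin{defi}
These sets are called the {\em pieces} of $\Lambda$. A piece $B$ is {\em attracting} if $W^u(B)=B$, and {\em repelling} if $W^s(B)=B$.
\end{defi}

We obtain Theorem 1.1 from a description of all orbits of $\Lambda$ that converge to an attracting piece of codimension one.

\begin{thm}
Let $n\ge3$, let $\Lambda$ be a locally maximal hyperbolic set for $f$, and let $A$ be an attracting piece of $\Lambda$ on which $\dim E^s=1$. Then there is a finite, possibly empty, set $Q\subset\Lambda\setminus A$ of periodic points such that
\begin{itemize}
\item[(1)] $\displaystyle\Lambda\cap W^s(A)=A\cup\bigcup_{q\in Q}\bigl(W^u(q)\setminus\{q\}\bigr)$,
\item[(2)] $\{q\}$ is a piece of $\Lambda$ and $\Lambda\cap W^s(q)=\{q\}$ for every $q\in Q$.
\end{itemize}
\end{thm}

\begin{rem}
The earlier result closest to Theorem 1.2 is due to Grines and Zhuzhoma \cite{GZ}. They proved that if $n\ge3$ and a structurally stable diffeomorphism has an orientable expanding attractor of codimension one, then all its other basic sets are periodic orbits. Theorem 1.2 assumes neither orientability nor anything about the dynamics away from $\Lambda$.
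\end{rem}

\begin{rem}
For $n\ge3$, the proof of Theorem 1.1 shows that $M$ is a single piece. Taking $\Lambda=M$, one recovers in these dimensions the theorem of Newhouse \cite{N} that codimension one Anosov diffeomorphisms are transitive.
\end{rem}

Theorem 1.2 also gives a general obstruction to enlarging a hyperbolic set to a locally maximal one.

\begin{cor}
Let $n\ge3$ and let $K$ be a hyperbolic set for $f$. Suppose that $K$ contains
\begin{itemize}
\item a compact transitive set $A$ with $W^u(A)=A$ on which $\dim E^s=1$,
\item a point of $W^s(A)\setminus A$ whose backward orbit does not converge to a periodic orbit.
\end{itemize}
Then no locally maximal hyperbolic set contains $K$.
\end{cor}

The last theorem holds for bundles of any dimension. It combines the local product structure with known estimates for stable sets \cite{B,SW}, and it turns Theorem 1.1 into a statement about volume and dimension.

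\begin{thm}
For a locally maximal hyperbolic set $\Lambda$ of a $C^2$ diffeomorphism of $M$, the following are equivalent:
\begin{itemize}
\item[(1)] $\Lambda$ has non-empty interior,
\item[(2)] $\Lambda$ has positive volume,
\item[(3)] $\Lambda$ has Hausdorff dimension $n$,
\item[(4)] $\Lambda\cap W^s(A)\cap W^u(R)\ne\emptyset$ for some attracting piece $A$ and some repelling piece $R$.
\end{itemize}
In particular, if $n=3$ and $\Lambda\ne M$, then $\Lambda$ has zero volume and Hausdorff dimension less than three.
\end{thm}

Section 2 fixes notation and records the facts about hyperbolic sets that we need. Theorems 1.1 and 1.2 and Corollary 1.2 are proved in Section 3. Section 4 contains the proof of Theorem 1.3, followed by an example which shows that $Q$ can be non-empty and that Theorem 1.2 fails when $\dim E^s=2$.

\section{Preliminaries}

From now on, $\Lambda$ is a locally maximal hyperbolic set for $f$. Replacing $f$ by a positive iterate preserves this property and does not change the pieces or the stable and unstable manifolds. We therefore assume that every piece is $f$-invariant.

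\subsection{{\it Local product structure and spectral decomposition}}

The following facts are standard; see \cite[Chapter 3]{AH}, \cite[Chapter 3]{B} and \cite[Section 6.4 and Chapter 18]{KH}. We use an adapted Riemannian metric with distance $d$. The intrinsic distances in stable and unstable manifolds are denoted by $d^s$ and $d^u$, and the corresponding closed balls by $W^s_r(x)$ and $W^u_r(x)$. Unless stated otherwise, stable and unstable manifolds carry their intrinsic topologies.

\begin{itemize}
\item[(H1)] For $x\in\Lambda$, the sets $W^s(x)$ and $W^u(x)$ are injectively immersed $C^1$ Euclidean spaces. There are $\epsilon>0$ and $0<\lambda<1$ such that $W^s_\epsilon(x)$ and $W^u_\epsilon(x)$ are compact, $f$ contracts lengths in $W^s_\epsilon(x)$ by the factor $\lambda$, and $f^{-1}$ does so in $W^u_\epsilon(x)$. The local manifolds vary continuously with $x$ in the $C^1$ sense. Every compact subset of $W^u(x)$ lies in $f^k(W^u_\epsilon(f^{-k}(x)))$ for all large $k$, and similarly for $W^s(x)$.

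\item[(H2)] If $x,y\in\Lambda$ are sufficiently close, then $W^s_\epsilon(x)\cap W^u_\epsilon(y)$ is a single point $[x,y]$. It belongs to $\Lambda$ and depends continuously on $(x,y)$. For sufficiently close $x,y,z\in\Lambda$,
\[
[[x,y],z]=[x,z]=[x,[y,z]],\qquad f([x,y])=[f(x),f(y)].
\]

\item[(H3)] Each piece $B$ is closed under the bracket of nearby points, and periodic points are dense in $B$. For every $y\in B$, the sets $W^s(y)\cap B$ and $W^u(y)\cap B$ are dense in $B$.

\item[(H4)] Every point of $\Lambda$ lies in $W^s(B)\cap W^u(B')$ for some pieces $B$ and $B'$.
\end{itemize}

The dimensions of $E^s$ and $E^u$ are locally constant on $\Lambda$, and they are constant on $\Lambda\cap W^s(B)$ for each piece $B$. We will often use the following consequence of (H2). Let $x,y\in\Lambda$ be close, and let $U\subset\Lambda$ be a small open neighborhood of $x$ in $W^u(x)$. The map $w\mapsto[w,y]$ from $U$ to $W^u(y)$ is continuous and has the left inverse $[\,\cdot\,,x]$. By invariance of domain, its image is open in $W^u(y)$.

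An unstable manifold may leave $\Lambda$, so $f^{-1}$ need not contract $d^u$ globally. For $x,y\in\Lambda$, we therefore define
\[
D(x,y)=\inf\sum_{i=0}^{m-1}d^u(x_i,x_{i+1})\in[0,\infty],
\]
where the infimum is over all sequences $x=x_0,\dots,x_m=y$ in $\Lambda$ with $x_{i+1}\in W^u_\epsilon(x_i)$. The function $D$ is symmetric and satisfies the triangle inequality, and
\begin{equation}\label{contract}
D(f^{-1}(x),f^{-1}(y))\le\lambda D(x,y).
\end{equation}
If $D(x,y)\le C$ and $\lambda^kC\le\epsilon$, then $y\in f^k(W^u_\epsilon(f^{-k}(x)))$. Hence each set
\[
\{y\in\Lambda\colon D(x,y)\le C\}
\]
lies in a compact subset of $W^u(x)$.

\subsection{{\it Attracting pieces}}

The next lemma is essentially known; compare \cite[Lemma 4.9]{B} and \cite{F1}. We prove it in the form that we need.

\begin{lem}
\leavevmode
\begin{itemize}
\item[(1)] A piece that contains a non-empty open subset of an unstable manifold is attracting.
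\item[(2)] If $\Lambda$ contains a non-empty open subset $U$ of an unstable manifold, then $U$ meets $W^s(A)$ for some attracting piece $A$.
\item[(3)] If $A$ is an attracting piece, then $\Lambda\cap W^s(A)$ is open in $\Lambda$, and every $x\in\Lambda\cap W^s(A)$ has a neighborhood in $W^u(x)$ contained in $\Lambda$.
\item[(4)] Let $S$ be $\Lambda$ or one of its pieces. If $S$ contains neighborhoods of $x$ in both $W^s(x)$ and $W^u(x)$, then $S$ contains a neighborhood of $x$ in $M$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suppose that a piece $B$ contains a small open neighborhood $U$ of $y$ in $W^u(y)$. Choose a periodic point $q\in B$ so close to $y$ that $[q,y]\in U$. Then $[U,q]\subset B$ is a neighborhood of $q=[[q,y],q]$ in $W^u(q)$. By invariance, $W^u(q)\subset B$. Since $W^u(q)$ is dense in the closed set $B$, continuity of the local unstable manifolds and invariance give $W^u(z)\subset B$ for all $z\in B$.

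(2) Fix a small $r>0$, and for each piece $B$ let $B_r=\bigcup_{y\in B}W^s_r(y)$. By (H4), the countably many closed sets $f^{-k}(B_r)$ cover $U$. By Baire's theorem, there are a piece $B$ and $k\ge0$ such that $B_r$ contains a non-empty open subset $U'$ of $f^k(U)$. We may take $U'$ to be small. Choose $y\in B$ such that $W^s_r(y)$ meets $U'$. Each $w\in U'$ lies in $W^s_r(y')$ for some $y'\in B$ close to $y$, and then
\[
[w,y]=[y',y]\in B.
\]
Thus $B$ contains the open subset $[U',y]$ of $W^u(y)$, and $B$ is attracting by (1).

(3) If $x\in\Lambda$ is close to a point $y\in A$, then $[x,y]\in W^u(y)\subset A$, so $x\in W^s(A)$. Moreover, the map $w\mapsto[w,x]$ sends a small neighborhood of $[x,y]$ in $W^u(y)$ onto a neighborhood of $x$ in $W^u(x)$ contained in $\Lambda$. Every point of $W^s(A)$ has iterates arbitrarily close to $A$, so both assertions follow by invariance.

(4) Let $U\subset W^u(x)$ and $J\subset W^s(x)$ be small open neighborhoods of $x$ contained in $S$. The bracket is a continuous injection of the $n$-manifold $U\times J$ into $S$, and its image contains $x$. Invariance of domain shows that this image is open in $M$.
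\end{proof}

\section{Proofs of Theorems 1.1 and 1.2}

Until the end of the proof of Theorem 1.2, we assume that $n\ge3$ and that $A$ is an attracting piece on which $\dim E^s=1$.

Let $\hat A$ be the set of unit vectors of $E^s|_A$. It is a compact double cover of $A$, and $Df$ induces a homeomorphism of $\hat A$, which we again denote by $f$. Every unstable manifold in $A$ is simply connected, so it has two lifts to $\hat A$. We call these lifts {\em leaves} and give them the lifted metric $d^u$. Each leaf is complete and homeomorphic to $\mathbb{R}^{n-1}$, and $f^{-1}$ contracts $d^u$ on leaves by the factor $\lambda$. Inside brackets and in expressions such as $W^s(a)$, a point $a\in\hat A$ stands for its base point.

A point $a\in\hat A$ orients the line $W^s(a)$ and so defines an order on it. We define the {\em gap} at $a$ by
\[
I(a)=\{x\in W^s(a)\colon x>a\ \text{ and }\ (a,x]\cap A=\emptyset\}.
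\]
This is an open arc, possibly empty, and we denote its length by $\ell(a)\in[0,\infty]$. We have $f(I(a))=I(f(a))$, and hence
\begin{equation}\label{growth}
\ell(f^{-1}(a))\ge\min\{\epsilon,\lambda^{-1}\ell(a)\}.
\end{equation}
Every $x\in W^s(A)\setminus A$ lies in some gap, because $A\cap W^s(x)$ is a non-empty closed subset of the line $W^s(x)$.

The first lemma moves the points of $\Lambda$ from one gap to a neighboring one.

\begin{lem}
For every sufficiently small $\eta>0$, the following holds. If $a,b$ lie on one leaf and $d^u(a,b)\le\eta$, then the map
\[
H_{ab}\colon\Lambda\cap W^s_\eta(a)\to\Lambda\cap W^s_\epsilon(b),\qquad H_{ab}(x)=[b,x],
\]
is strictly increasing, sends $a$ to $b$, and sends points of $I(a)$ into $I(b)$.
\end{lem}

\begin{proof}
First fix $\eta_1>0$ so small that the identities in (H2) apply when $d^u(a,b)\le\eta_1$ and $x\in\Lambda\cap W^s_{\eta_1}(a)$. On this domain $H_{ab}$ has the left inverse $[a,\,\cdot\,]$, so it is injective, and $H_{ab}(a)=b$. Since $H_{ab}(x)\in W^u(x)$ and $A$ is attracting, $H_{ab}$ sends points of $A$ into $A$.

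Join $a$ to $b$ by a shortest path $b_t$ in their leaf. For each $x$, the signed distance from $b_t$ to $H_{ab_t}(x)$ in the oriented arc $W^s_\epsilon(b_t)$ is continuous in $t$. All the maps $H_{ab_t}$ are injective and $H_{aa}$ is the identity. Hence $H_{ab}$ is strictly increasing.

Now take $\eta<\eta_1$ so small that $H_{ab}(\Lambda\cap W^s_\eta(a))\subset W^s_{\eta_1}(b)$ whenever $d^u(a,b)\le\eta$. Let $x\in\Lambda\cap W^s_\eta(a)\cap I(a)$. Then $H_{ab}(x)>b$. If some $c\in A$ satisfied $b<c\le H_{ab}(x)$, then $H_{ba}(c)$ would be a point of $A$ in $(a,x]$, which is impossible. Thus $H_{ab}(x)\in I(b)$.
\end{proof}

We fix such an $\eta$ with $\eta<\epsilon/2$. The next lemma is a form of the classical finiteness of boundary leaves; compare Newhouse and Palis \cite{NP} and Plykin \cite{P}.

\begin{lem}
For every $c>0$, the set $\{a\in\hat A\colon\ell(a)\ge c\}$ is covered by finitely many closed $d^u$-balls of radius $\eta$. Consequently,
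\begin{itemize}
\item[(1)] on every leaf, $\ell$ tends to $0$ at infinity,
\item[(2)] if $\ell(a)>0$, then the leaf through $a$ is periodic under $f$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\hat A$ is compact, it suffices to prove the following: if $a,b\in\hat A$ are sufficiently close and $\ell(a),\ell(b)\ge c$, then $a$ and $b$ lie on one leaf and $d^u(a,b)\le\eta$.

Let $a'$ be the point $[a,b]\in A$, together with the orientation of $W^s(a)$ given by $a$. If $a$ and $b$ are close enough, then $a'$ lies on the leaf of $b$, $d^u(a',b)\le\eta$, and both $d^s(a,a')$ and $d^s(b,[b,a])$ are less than $\min\{c,\eta\}$. The inequality $a'>a$ would contradict $\ell(a)\ge c$. If $a'<a$, then Lemma 3.1 gives
\[
b=H_{a'b}(a')<H_{a'b}(a)=[b,a]\in A,
\]
which contradicts $\ell(b)\ge c$. Therefore $a'=a$, as required.

Each of the finitely many balls is compact and lies in a single leaf, which gives (1). If $\ell(a)>0$, then \eqref{growth} gives $\ell(f^{-k}(a))\ge\epsilon$ for all large $k$. These points lie on finitely many leaves, which gives (2).
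\end{proof}

We now come to the main lemma. Far out on a leaf all gaps are short, and the points of $\Lambda$ in them form a covering space. When $n=3$, the base of this covering is not simply connected, and an unstable manifold might a priori spiral infinitely often inside the gaps. We use the dynamics to exclude this.

\begin{lem}
For every $x\in(\Lambda\cap W^s(A))\setminus A$, there is a compact subset $K$ of $W^u(x)$ such that
\[
W^u(x)\setminus K\subset\Lambda\cap W^s(A).
\]
\end{lem}

\begin{proof}
The assertion is unaffected if $x$ is replaced by an iterate, or by another point of $\Lambda\cap W^s(A)$ on the same unstable manifold. Since $A$ is attracting and $x\notin A$, we have $W^u(x)\cap A=\emptyset$.

\medskip
{\em Step 1: a neighborhood of infinity in a leaf.} Choose $a\in\hat A$ with $x\in I(a)$, and let $L$ be the leaf through $a$. By Lemma 3.2 (2), after replacing $f$ by an iterate we have $f(L)=L$. The contraction $f^{-1}|_L$ has a unique fixed point $p$. A small round ball $B_0$ about $p$, in a suitable chart of $L$, satisfies $f^{-1}(B_0)\subset\operatorname{int}B_0$. The sets $f^k(\operatorname{int}B_0)$ increase to $L$. By Lemma 3.2 (1), we can fix $k$ so that $\ell<\eta$ on
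\[
V=L\setminus f^k(\operatorname{int}B_0).
\]
Then $V$ is a non-compact manifold with compact boundary, $f(V)\subset V$, and $V$ is a deformation retract of $L\setminus\{p\}$. Since $n\ge3$, the space $V$ is path connected and its fundamental group is trivial or infinite cyclic. Since $f$ is a homeomorphism of $L\setminus\{p\}$, the map $f|_V\colon V\to V$ is a homotopy equivalence.

We may assume that $a\in V$. Indeed, after iterating the pair $(a,x)$ we have $d^s(a,x)\le\eta$. If $a=p$, we use Lemma 3.1 to replace $(a,x)$ by $(b,H_{ab}(x))$ for a nearby $b\in L\setminus\{p\}$. Further iteration then takes $a$ into $V$.

\medskip
{\em Step 2: a covering space.} Let
\[
E=\{(b,y)\colon b\in V,\ y\in\Lambda\cap I(b)\},\qquad\pi(b,y)=b,\qquad\iota(b,y)=y.
\]
If $b,b'\in V$ and $d^u(b,b')\le\eta$, then Lemma 3.1 shows that $H_{bb'}$ is a bijection from $\Lambda\cap I(b)$ to $\Lambda\cap I(b')$ with inverse $H_{b'b}$. Thus the sections
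\[
b'\mapsto(b',[b',y]),\qquad y\in\Lambda\cap I(b),
\]
partition the part of $E$ lying over a small neighborhood of $b$. By the identity $[b'',[b',y]]=[b'',y]$, two sections of this kind that agree at a point agree near it. They therefore define a topology on $E$ for which $\pi\colon E\to V$ is a covering map. Its fibers are discrete, and they may be uncountable.

On the section through $(b,y)$, the map $\iota$ is a continuous injection into $W^u_\epsilon(y)$. It is open over the interior of $V$ by invariance of domain. The map
\[
F\colon E\to E,\qquad F(b,y)=(f(b),f(y)),
\]
is well defined and covers $f|_V$. It is continuous, because $f([b',y])=[f(b'),f(y)]$ for $b'$ near $b$.

For a path $\gamma$ in $V$ and a point $e\in E$ over its initial point, let $e\cdot\gamma$ be the terminal point of the lift of $\gamma$ starting at $e$. Dividing $\gamma$ into finitely many subpaths of diameter less than $\eta$, we find a constant $C(\gamma)<\infty$, independent of $e$, such that
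\begin{equation}\label{lift}
D(\iota(e),\iota(e\cdot\gamma))\le C(\gamma).
\end{equation}

\medskip
{\em Step 3: the monodromy has finite orbits.} Choose a path $\rho$ in $V$ from $f(a)$ to $a$, and define
\[
T\colon\pi^{-1}(a)\to\pi^{-1}(a),\qquad T(e)=F(e)\cdot\rho.
\]
By \eqref{lift}, we have $D(f(\iota(e)),\iota(T(e)))\le C(\rho)$ for every $e\in\pi^{-1}(a)$. Applying this to $T^{j-1}(e)$ and using \eqref{contract}, we obtain
\[
D\bigl(f^{-(j-1)}(\iota(T^{j-1}(e))),\,f^{-j}(\iota(T^j(e)))\bigr)\le\lambda^jC(\rho)
\]
for all $j\ge1$. Summation gives
\begin{equation}\label{track}
D\bigl(\iota(e),\,f^{-m}(\iota(T^m(e)))\bigr)\le\frac{C(\rho)}{1-\lambda}
\end{equation}
for all $m\ge1$.

For $\gamma\in\pi_1(V,a)$, put $\theta(\gamma)=\rho^{-1}f(\gamma)\rho$. Then
\[
T(e\cdot\gamma)=F(e)\cdot f(\gamma)\cdot\rho=T(e)\cdot\theta(\gamma).
\]
By Step 1, $\theta$ is an automorphism of a trivial or infinite cyclic group, so $\theta^2$ is the identity. For even $m$, it follows that $T^m(e\cdot\gamma)=T^m(e)\cdot\gamma$. Hence, by \eqref{lift} and \eqref{contract},
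\[
D\bigl(f^{-m}(\iota(T^m(e))),\,f^{-m}(\iota(T^m(e\cdot\gamma)))\bigr)\le\lambda^mC(\gamma).
\]
Combining this with \eqref{track} for $e$ and for $e\cdot\gamma$, and letting $m\to\infty$, we get
\[
D(\iota(e),\iota(e\cdot\gamma))\le\frac{2C(\rho)}{1-\lambda}.
\]
This bound does not depend on $\gamma$.

Take $e=(a,x)$. The points $\iota(e\cdot\gamma)$, $\gamma\in\pi_1(V,a)$, all lie in one compact subset of $W^u(x)$. They also lie in $I(a)$, which is shorter than $\eta$. If two of them, say $y$ and $y'$, satisfy $d^u(y,y')\le\epsilon$, then
\[
y'\in W^s_\epsilon(y)\cap W^u_\epsilon(y)=\{y\}.
\]
So there are only finitely many such points. Since $\iota$ is injective on $\pi^{-1}(a)$, the path component $\Sigma$ of $e$ in $E$ is a finite-sheeted covering of $V$.

\medskip
{\em Step 4: the image of $\Sigma$.} The map $\iota\colon\Sigma\to W^u(x)$ is continuous, and we claim that it is proper. Let $Y\subset W^u(x)$ be compact and non-empty. As $Y\cap A=\emptyset$, the number $c=d(Y,A)$ is positive. If $(b,y)\in\Sigma$ and $y\in Y$, then $\ell(b)\ge c$. By Lemma 3.2 (1), such points $b$ lie in a compact subset of $V$. Since $\Sigma$ has finitely many sheets, the claim follows.

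It follows that $\iota(\Sigma)$ is closed in $W^u(x)$. It is not compact, because $\Sigma$ is not compact. Identify $W^u(x)$ with $\mathbb{R}^{n-1}$, and let $K$ be a closed Euclidean ball containing the compact set $\iota(\Sigma\cap\pi^{-1}(\partial V))$. By Step 2, the non-empty set $\iota(\Sigma)\setminus K$ is open as well as closed in $W^u(x)\setminus K$. The latter set is connected, since $n-1\ge2$. Therefore
\[
W^u(x)\setminus K\subset\iota(\Sigma)\subset\Lambda\cap W^s(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Let $x\in(\Lambda\cap W^s(A))\setminus A$, and take $K$ as in Lemma 3.3. By (H4), $x\in W^u(B)$ for some piece $B$. We have $B\ne A$ because $W^u(A)=A$, and so $B\cap W^s(A)=\emptyset$. Hence $W^u(x)\cap B\subset K$. This intersection is dense in $B$ by (H3), and $K$ is closed in $M$, so $B\subset K$. It follows that
\[
B=f^{-k}(B)\subset f^{-k}(K)
\]
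for all $k\ge0$. The diameter of $f^{-k}(K)$ tends to $0$. Thus $B$ consists of a single fixed point $q$, and $x\in W^u(q)\setminus\{q\}$.

Every point of $W^u(q)\setminus\{q\}$ has a forward iterate outside $K$. Since $\Lambda\cap W^s(A)$ is invariant,
\[
W^u(q)\setminus\{q\}\subset\Lambda\cap W^s(A).
\]
Let $Q$ be the set of points $q$ obtained in this way. Each $\{q\}$ is a piece, so $Q$ is finite, and (1) holds.

It remains to show that $\Lambda\cap W^s(q)=\{q\}$ for $q\in Q$. Let $z\in\Lambda\cap W^s(q)$. After iterating, we may assume that $z$ is close to $q$. Choose $w\in W^u(q)\setminus\{q\}$ close to $q$. Then
\[
[w,z]\in\Lambda\cap W^s(A)\cap W^u(z),
\]
and this point is not in $A$ because $z\notin A$. By (1), $W^u(z)=W^u(q')$ for some $q'\in Q$. Since $z\notin W^s(A)$, another application of (1) gives $z=q'$. So $z$ is a fixed point in $W^s(q)$, and $z=q$.
\end{proof}

The main theorem now follows quickly.

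\begin{proof}[Proof of Theorem 1.1]
The points of a hyperbolic set at which one of the bundles is zero form finitely many periodic orbits, and they are isolated in the set. So neither bundle is zero at $x$. For $n=2$, the assertion is Fisher's theorem \cite{F1} that a locally maximal hyperbolic set with non-empty interior in a closed connected surface is the whole surface. Let $n\ge3$. Replacing $f$ by $f^{-1}$ if necessary, we may assume that $\dim E^s=1$ on an open neighborhood $O\subset\Lambda$ of $x$.

By Lemma 2.1 (2) and (3), there is an attracting piece $A$ such that $O'=O\cap W^s(A)$ is non-empty and open in $M$. We have $\dim E^s=1$ on $A$. By Theorem 1.2, the open set $O'\setminus A$ is contained in finitely many immersed hypersurfaces, so it is empty. Thus $A$ has non-empty interior, and in particular it contains an open arc of a stable manifold. By Lemma 2.1 (1) applied to $f^{-1}$, the piece $A$ is also repelling. By Lemma 2.1 (4), it is open in $M$. Since $A$ is closed and $M$ is connected, we conclude that $A=\Lambda=M$.
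\end{proof}

\begin{proof}[Proof of Corollary 1.2]
Suppose that $K$ lies in a locally maximal hyperbolic set $\Lambda$. By transitivity, $A\subset\Omega(f|_\Lambda)$. If a piece $B$ contains a point $y\in A$, then $W^u(y)\cap B$ is dense in $B$ and contained in $A$, so $B\subset A$. For every $z\in B$, the connected set $W^u(z)\subset A$ lies in a single piece, which must be $B$. Thus $A$ is a union of attracting pieces. By Theorem 1.2, the backward orbit of every point of $(\Lambda\cap W^s(A))\setminus A$ converges to a periodic orbit. This contradicts the hypothesis on $K$.
\end{proof}

\section{Proof of Theorem 1.3 and an example}

We use two known results about a transitive locally maximal hyperbolic set $B$ of a $C^2$ diffeomorphism. Let $P$ be the topological pressure of $f|_B$ for the potential $-\log|\det Df|_{E^u}|$. If $W^u(B)\ne B$, then $P<0$ \cite[Section 4]{B}. If $P<0$, then $W^s(B)$ has Hausdorff dimension less than $n$ \cite{SW}.

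\begin{proof}[Proof of Theorem 1.3]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear.

Assume (3). By (H4), $\Lambda$ is the union of the finitely many sets $\Lambda\cap W^s(A)\cap W^u(R)$, where $A$ and $R$ are pieces. One of these sets has Hausdorff dimension $n$. The results above, applied to $f$ and to $f^{-1}$, show that the corresponding piece $A$ is attracting and that $R$ is repelling. This gives (4).

Assume (4), and let $x\in\Lambda\cap W^s(A)\cap W^u(R)$. By Lemma 2.1 (3), applied to $f$ and to $f^{-1}$, the set $\Lambda$ contains neighborhoods of $x$ in $W^u(x)$ and in $W^s(x)$. Lemma 2.1 (4) then gives (1).

The last assertion follows from Corollary 1.1.
\end{proof}

We end with a variant of the derived-from-Anosov construction of Smale \cite{S}. Saddles in the gaps of such attractors also appear in \cite{GZ}.

\begin{ex}
Let $n\ge3$, and let $G$ be a hyperbolic automorphism of $\mathbb{T}^n$ whose stable space is a line with eigenvalue $\mu\in(0,1)$. For instance, one may take the inverse of the companion matrix of $X^n-X^{n-1}-\dots-X-1$. Near $0$ we use coordinates $(v,t)\in\mathbb{R}^{n-1}\times\mathbb{R}$, with $|v|,|t|<r$, in which
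\[
G(v,t)=(G_uv,\mu t),\qquad\nu=\|G_u^{-1}\|<1.
\]
Let $\beta\colon\mathbb{R}^{n-1}\to[0,1]$ be a smooth function with compact support in $\{|v|<r\}$ such that $\beta(v)=1$ for $|v|\le\nu r$. Let $\varphi$ be a smooth odd function with compact support in $(-r,r)$ such that $\varphi$ and $h(t)=\mu t+\varphi(t)$ satisfy:
\begin{itemize}
\item $\varphi=0$ near $0$, and $h'>0$ everywhere,
\item $h$ has exactly two positive fixed points $t_1<t_2$, and $h'(t_1)>1$,
\item $\varphi'(t)\le0$ for $t\ge t_2$.
\end{itemize}
Define $g(v,t)=(G_uv,\mu t+\beta(v)\varphi(t))$ in the chart, and $g=G$ elsewhere. Then $g$ is a diffeomorphism of $\mathbb{T}^n$ with two sources $(0,\pm t_1)$. Let $\Lambda$ be the complement of their basins for $g^{-1}$. It is the maximal invariant set outside two small balls about the sources, so it is compact and locally maximal.

If $|v|<r$ and $0<|t|<t_2$, then $g^{-k}(v,t)=(G_u^{-k}v,h^{-k}(t))$ converges to one of the sources. Hence every point of $\Lambda$ in the chart has $t=0$ or $|t|\ge t_2$. It follows that, over $\Lambda$, the derivative $Dg$ preserves the $t$-direction and contracts it by a factor at most $\mu$. It induces the expansion $G_u$ on the quotient bundle. Thus $\Lambda$ is hyperbolic with $\dim E^s=1$.

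The disk $\{|v|<r,\ t=0\}$ is an open subset of $W^u(0)$ contained in $\Lambda$. By Lemma 2.1 (2), it contains a point $x\in W^s(A)$ for some attracting piece $A$. We claim that $0\notin A$. Otherwise, $0$ is a non-isolated point of $A$, so there are periodic points $q\in A\setminus\{0\}$ arbitrarily close to $0$. The local stable manifold of $0$ meets $\Lambda$ only at $0$. Hence $[0,q]=0$ and $q\in W^u(0)$, which is impossible. So $x\notin A$, and the fixed point $0$ belongs to the set $Q$ of Theorem 1.2.

Finally, let $G'$ be a hyperbolic automorphism of $\mathbb{T}^2$. The set $\Lambda\times\mathbb{T}^2$ is a locally maximal hyperbolic set for $g\times G'$ with $\dim E^s=2$, and $A\times\mathbb{T}^2$ is an attracting piece. If $y\in\mathbb{T}^2$ has a dense backward orbit, then $(x,y)$ lies in the basin of this piece but not in the piece, and it is not on the unstable manifold of any periodic point. Thus the conclusion of Theorem 1.2 fails when $\dim E^s=2$.
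\end{ex}

\end{document}
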